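\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathbb S}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyl}{\mathcal C}
\DeclareMathOperator{\trace}{trace}

\title{Polyharmonic maps of degree one from tori into the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
By a theorem of Eells and Wood, a map of degree $\pm1$ from a $2$-torus into the $2$-sphere is never harmonic, and it has remained an open problem whether such a map can be biharmonic. In this paper we shall prove that every sufficiently long rectangular flat torus admits biharmonic maps of degree $\pm1$ into the round sphere $\s^2$, and that their number grows at least linearly with the length. We shall obtain the same conclusion for polyharmonic maps of any order $r\geq6$. Finally, allowing rotationally symmetric metrics on the torus, we shall show that $r$-harmonic maps of degree $\pm 1$ exist for every $r\geq2$.
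\end{abstract}
\subjclass[2020]{Primary: 58E20; Secondary: 53C43.}
\keywords{Biharmonic maps, $r$-harmonic maps, the Eells-Wood theorem, flat tori}
\maketitle

\section{Introduction and statement of the results}

Let $\varphi:(M,g)\to(N,h)$ be a smooth map between compact Riemannian manifolds. It is called \textit{harmonic} when it is a critical point of the Dirichlet energy $E(\varphi)=\frac12\int_M|d\varphi|^2\,dV$, that is, when its tension field $\tau(\varphi)=\trace\nabla d\varphi$ is zero. Some homotopy classes contain no harmonic map. The classical example is the following:

\begin{theorem}\label{Th-EW}\cite{EW}
Whatever the metrics on the $2$-torus and on the $2$-sphere, there is no harmonic map of degree $\pm1$ from the former to the latter.
\end{theorem}

Energies of higher order were proposed by Eells and Sampson \cite{ES}, and again by Eells and Lemaire \cite{EL}. They offer a way to look for distinguished maps in such a class. Let $\overline\Delta=\nabla^*\nabla$ be the rough Laplacian of $\varphi^{-1}TN$. For an integer $r\geq2$, the \textit{$r$-energy} is
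\begin{equation}\label{r-energy}
E_r(\varphi)=\frac12\int_M\big\langle\overline\Delta^{\,r-2}\tau(\varphi),\tau(\varphi)\big\rangle\,dV\,.
\end{equation}
Its critical points are the \textit{$r$-harmonic} maps (\textit{biharmonic}, if $r=2$), and those which are not harmonic are said to be \textit{proper}. We refer to \cite{BMOR,Jiang,Maeta,OC} for background.

Theorem~\ref{Th-EW} leads to a basic test question for this theory, which is stated explicitly, for instance, in \cite{WOY}:

\vspace{2mm}
\noindent\textbf{Problem:} \textit{Does there exist a biharmonic map of degree $\pm1$ from a $2$-torus into the $2$-sphere?}
\vspace{2mm}

Minimisation cannot produce one, because the infimum of the bienergy in this class is zero (see \cite{BMOR}). Wang, Ou and Yang \cite{WOY} examined a large family of maps from flat and non-flat tori into the round sphere $\s^2$ and proved that it contains no solution. The proper biharmonic maps from flat tori into $\s^2$ studied in \cite{MOR-index,Siffert} take values in a circle, and so have degree zero. To our knowledge, no $r$-harmonic map of degree $\pm1$ was known, for any $r$ and any choice of the metrics.

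Our approach shares some features with the proof of a result of Montaldo, Oniciuc and Ratto which belongs to a different setting:

\begin{theorem}\label{Th-MOR}\cite{MOR}
A hypersurface of $\s^{m+1}$ with constant mean curvature $\alpha\neq0$, whose shape operator $A$ has constant norm, is $r$-harmonic precisely when $|A|^4-m|A|^2-(r-2)m^2\alpha^2=0$.
\end{theorem}

The reason is that all the fields $\overline\Delta^k\tau$ are multiples of one section, the unit normal. Hence the $r-2$ curvature terms of the Euler-Lagrange system which are quadratic in these fields add up, and the system collapses to one scalar equation. In \cite{MOR} this equation is solved along families of parallel isoparametric hypersurfaces, where it changes sign once $r$ passes a threshold. Our maps will have no continuous symmetry, but we shall see that the same mechanism operates \textit{asymptotically} when the torus becomes long.

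Let $\T_L=\R^2/(L\Z\times2\pi\Z)$, with its flat metric. Our first result answers the Problem in the affirmative:

\begin{theorem}\label{Th-biharmonic}
There exist $L_0,c>0$ such that, for every $L\geq L_0$, there are at least $cL$ proper biharmonic maps $\T_L\to\s^2$ of degree one, with pairwise different Dirichlet energies.
\end{theorem}

For higher orders we find a threshold in $r$, as in \cite{MOR}:

\begin{theorem}\label{Th-r>=6}
Let $r\geq6$. Then Theorem~\ref{Th-biharmonic} holds for $r$-harmonic maps, with constants $L_0$ and $c$ which depend on $r$.
\end{theorem}

\begin{corollary}\label{Cor-all}
Let $r=2$ or $r\geq6$, and let $L\geq L_0$. Then every homotopy class of maps $\T_L\to\s^2$ contains a proper $r$-harmonic map.
\end{corollary}

We do not know whether the flat statement is true for $r=3,4,5$. However, the class of Theorem~\ref{Th-EW} contains solutions of every order:

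\begin{theorem}\label{Th-all-r}
For every $r\geq2$ there exist a smooth metric $g$ on the $2$-torus, invariant under a free circle action, and a proper $r$-harmonic map of degree one from this torus into the round $\s^2$.
\end{theorem}

All these statements will be deduced from one general result. Let $\rho:\R\to(0,\infty)$ be smooth, even and $2$-periodic, with $\rho(0)=1$. We define functions $H_{r-1},\ldots,H_0$ on $[0,1]$ by
\begin{equation}\label{def-H}
\begin{gathered}
H_{r-1}(x)=1-x\,,\qquad H_k''=\rho H_{k+1}\quad(0\leq k\leq r-2)\,,\\
H_k(0)=H_k(1)=0\quad(1\leq k\leq r-2)\,,\qquad H_0(0)=H_0'(0)=0\,.
\end{gathered}
\end{equation}
For $k\geq1$ the function $H_k$ has the sign $(-1)^{r-1-k}$ on $(0,1)$, and so does $H_k'(0)$ if $k\leq r-2$. In particular, $H_0'$ is monotone and $H_0(1)\neq0$. We set
\begin{equation}\label{def-B}
B=-1\quad\text{if }r=2\,,\qquad B=\sum_{k=1}^{r-2}H_k'(0)H_{r-1-k}'(0)\quad\text{if }r\geq3\,,\qquad
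\Lambda_r(\rho)=\frac{2\,|H_0'(1)|}{|B|}\,.
\end{equation}
The $r-2$ terms of the sum all have the same sign, so $B\neq0$.

\begin{theorem}\label{Th-general}
Assume that $r=2$, or that $r\geq3$ and $\Lambda_r(\rho)\leq4/11$. Then there exist $T_0,c>0$ such that, for every $T\geq T_0$, the torus $\R^2/(2T\Z\times2\pi\Z)$ with the metric
\begin{equation}\label{metric}
g=\rho(t/T)\,(dt^2+d\theta^2)
\end{equation}
admits at least $cT$ proper $r$-harmonic maps of degree one into $\s^2$, with pairwise different Dirichlet energies.
\end{theorem}

\subsection{The shape of the solutions}
Near $t=0$ our maps are close to a conformal map $u_a$ of the cylinder, which covers $\s^2$ once and sends the two ends to the points of the equator with longitudes $\pm a$. On the rest of the torus they travel many times around the equator, starting from rest and coming back to rest. The maps $u_a$, $0<a<\pi$, play the role of the parallel hypersurfaces. For $r\geq3$ the fields $\tau,\ldots,\overline\Delta^{r-3}\tau$ are, near $t=0$ and to leading order, multiples of a single section $Y_a$, so that the $r-2$ quadratic terms add up to a multiple of $B$. For every $r\geq 2$ the problem reduces to one scalar equation, whose limit as $T\to\infty$ is
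\[
\lambda\,B\,m_r'(a)=2\,.
\]
Here $\lambda$ measures the speed along the equator and $m_r$ is an explicit function. The hypothesis on $\Lambda_r(\rho)$ allows us to solve this equation with a speed smaller than $1$.

The analytic tools (weighted spaces enlarged by finitely many non-decaying terms, and uniform estimates proved by contradiction) are customary in gluing constructions, see \cite{MP,PR}. That a geodesic with a cubic parametrisation is biharmonic is familiar from the theory of Riemannian cubics \cite{NHP}.

\section{Preliminary lemmas}\label{Sec-prelim}

From now on all the differential operators refer to the flat cylinder $\cyl=\R\times\s^1$, with coordinates $(t,\theta)$. The index $\alpha$ is summed over $t,\theta$, and $\cyl_+=\{t\geq0\}$. Sections of $\varphi^{-1}T\s^2$ are regarded as $\R^3$-valued functions. With $R(X,Y)Z=\langle Y,Z\rangle X-\langle X,Z\rangle Y$, we write
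\[
\Delta_\varphi V=\nabla_\alpha\nabla_\alpha V\,,\qquad J_\varphi V=\Delta_\varphi V+R(V,\varphi_\alpha)\varphi_\alpha\,.
\]
The operator $J_\varphi$ is the linearisation of the tension field: $\nabla_b\tau(\varphi^b)=J_{\varphi^b}(\partial_b\varphi^b)$ for any family $\varphi^b$. We begin by writing the Euler-Lagrange equation of \cite{Maeta} as a system of order two. In equations on the cylinder, $\rho$ stands for $\rho(t/T)$.

\begin{lemma}\label{Lemma-EL}
A smooth map $\varphi$ is $r$-harmonic for the metric \eqref{metric} if and only if there are sections $V_1,\ldots,V_{r-1}$ such that
\begin{equation}\label{system}
\tau(\varphi)=\rho V_1\,,\qquad\Delta_\varphi V_k=\rho V_{k+1}\quad(1\leq k\leq r-2)\,,\qquad J_\varphi V_{r-1}=Q\,,
\end{equation}
where $Q=0$ if $r=2$ and, otherwise,
\begin{equation}\label{def-Q}
Q=\sum_{k=1}^{r-2}R(\nabla_\alpha V_k,V_{r-1-k})\varphi_\alpha\,.
\end{equation}
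\end{lemma}

\begin{proof}
The first $r-1$ equations say that $V_k=(-\overline\Delta)^{k-1}\tau$, computed with respect to $g$. Under a variation with vector field $X$, the operator $\nabla_\alpha$ varies by $R(X,\varphi_\alpha)$. We differentiate the two factors $\tau$ and the $r-2$ factors $\overline\Delta$ in \eqref{r-energy} and integrate by parts. The first variation of $(-1)^rE_r$ is then
\[
\int\Big(\langle V_{r-1},J_\varphi X\rangle-\sum_{k=1}^{r-2}\langle R(X,\varphi_\alpha)V_{r-1-k},\nabla_\alpha V_k\rangle\Big)dt\,d\theta=\int\langle J_\varphi V_{r-1}-Q,X\rangle\,dt\,d\theta\,.\qedhere
\]
\end{proof}

Let $\Omega y=e_3\times y$, so that $e^{\sigma\Omega}$ is the rotation of angle $\sigma$ along the equator $\{y_3=0\}$. For $X\in T_y\s^2$ we put $\ii X=y\times X$. The tangential part of $\Omega X$ is $y_3\,\ii X$. Along any map $\varphi$, with third component $\varphi_3$, we consider the Killing field $K=\Omega\varphi$. Then $\nabla_\alpha K=\varphi_3\,\ii\varphi_\alpha$ and, differentiating $\tau(e^{b\Omega}\varphi)=e^{b\Omega}\tau(\varphi)$, we find $J_\varphi K=\varphi_3\,\ii\tau(\varphi)$. Therefore, for any function $f=f(t)$,
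\begin{equation}\label{Killing}
\begin{aligned}
\Delta_\varphi(fK)&=f''K+2f'\varphi_3\,\ii\varphi_t+f\,\nabla_\alpha(\varphi_3\,\ii\varphi_\alpha)\,,\\
J_\varphi(fK)&=f''K+2f'\varphi_3\,\ii\varphi_t+f\varphi_3\,\ii\tau(\varphi)\,.
\end{aligned}
\end{equation}

Let $\iota_j$ be the reflection of $\R^3$ which changes the sign of $y_j$. We say that an $\R^3$-valued function $X$ is \textit{symmetric} if
\[
X(-t,\theta)=\iota_2X(t,\theta)\,,\qquad X(t,-\theta)=\iota_3X(t,\theta)\,.
\]
Along a symmetric map, all the operators above preserve symmetric sections, and $fK$ is symmetric when $f$ is odd. For symmetric sections, Green's formula on $\{0\leq t\leq t_1\}$ has no boundary term at $t=0$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ for $t\leq1$ and $\chi=1$ for $t\geq2$. \textit{We shall usually write formulas for $t\geq0$ only. They are extended to $t\leq0$ by symmetry.}

Next, for $0<a<\pi$, we introduce the symmetric maps
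\begin{equation}\label{bubble}
u_a(t,\theta)=\frac{\big(\cos a\cosh t+\cos\theta,\ \sin a\sinh t,\ \sin a\sin\theta\big)}{\cosh t+\cos a\cos\theta}\,.
\end{equation}
In the stereographic coordinate $(y_2+iy_3)/(1+y_1)$ this is the function $\tan(a/2)\tanh((t+i\theta)/2)$. Thus $u_a$ is an orientation preserving conformal diffeomorphism of $\cyl$ onto $\s^2\setminus\{P_a,P_{-a}\}$, where $P_a=(\cos a,\sin a,0)$. In particular, it is harmonic and $Z_a=\partial_au_a$ satisfies $J_{u_a}Z_a=0$. We have
\begin{equation}\label{norms}
|\partial_tu_a|=\frac{\sin a}{\cosh t+\cos a\cos\theta}\,,\qquad|Z_a|^2=\frac{\sinh^2t+\sin^2\theta}{(\cosh t+\cos a\cos\theta)^2}\,.
\end{equation}
As $t\to+\infty$, the differences $u_a-P_a$ and $Z_a-K$ are $O(e^{-t})$, together with all their derivatives in $t,\theta,a$.

\begin{lemma}\label{Lemma-kernel}
Let $u=u_a$, $\beta\in\R$ and $0<\delta<1$. Let $\eta$ be a symmetric section along $u$ which is $O(e^{-\delta|t|})$, together with its first and second derivatives. If
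\[
{\rm(a)}\quad\Delta_u(\eta+\beta\chi K)=0\qquad\text{or}\qquad{\rm(b)}\quad J_u(\eta+\beta\chi tK)=0\,,
\]
then $\beta=0$ and $\eta=0$.
\end{lemma}

\begin{proof}
(a) Integration by parts shows that $V=\eta+\beta\chi K$ is parallel. Then $R(u_t,u_\theta)V=0$, and so $V=0$.

(b) Green's formula with $Z_a$ on $\{0\leq t\leq t_1\}$ gives $2\pi\beta=0$ in the limit $t_1\to\infty$. Since $u_\theta=\ii u_t$, we have $R(u_t,u_\theta)=-|u_t|^2\,\ii$ and
\[
\int_\cyl|\nabla_t\eta+\ii\nabla_\theta\eta|^2=\int_\cyl\big(|\nabla\eta|^2-|u_t|^2|\eta|^2\big)=-\int_\cyl\langle J_u\eta,\eta\rangle=0\,.
\]
Thus $\eta$ is a holomorphic section, as is $u_t$, and $\eta=fu_t$ for a holomorphic function $f$ on $\cyl$. By \eqref{norms}, $f=O(e^{(1-\delta)|t|})$, so that $f$ is constant. Finally, no nonzero linear combination of $u_t$ and $u_\theta$ is symmetric.
\end{proof}

The next two lemmas provide the functions $m_r$.

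\begin{lemma}\label{Lemma-m2}
The function
\[
m_2(a)=\frac1{2\pi}\int_{\cyl_+}\big(|Z_a|^2-1\big)
\]
is smooth on $(0,\pi)$. Moreover, $m_2'(\pi/2)=0$ and $\sup m_2'=+\infty$.
\end{lemma}

\begin{proof}
Smoothness and the identity $m_2(\pi-a)=m_2(a)$ follow from \eqref{norms}. For $t\geq1$ the integrand is $O(e^{-t})$, uniformly in $a$. As $a\to\pi$, $|Z_a|^2$ tends to $(\cosh t+\cos\theta)/(\cosh t-\cos\theta)$, which is not integrable near $(0,0)$. By Fatou's lemma $m_2(a)\to+\infty$, and so $m_2'$ is not bounded above.
\end{proof}

\begin{lemma}\label{Lemma-Y}
There exist a smooth function $m$ on $(0,\pi)$ and symmetric sections $Y_a$ along $u_a$ such that
\begin{equation}\label{Y-asymptotics}
\Delta_{u_a}Y_a=0\,,\qquad Y_a=(t+m(a))K+O(te^{-t})\quad\text{as }t\to+\infty\,,
\end{equation}
where the expansion can be differentiated in $t,\theta,a$. Moreover,
\begin{equation}\label{Hadamard}
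\int_{\cyl_+}\big\langle R(\nabla_\alpha Y_a,Y_a)\partial_\alpha u_a,Z_a\big\rangle=-\pi\,m'(a)\,,
\end{equation}
and we have $m'(\pi/2)=0$ and $m'(\pi/4)>4/11$.
\end{lemma}

\begin{proof}
Let $P\in\s^2$, $v\in T_P\s^2$, and let $(d,\vartheta)$ be polar coordinates centred at $P$. We extend $v$ to a vector field $\tilde v$ on $\s^2\setminus\{-P\}$ by radial parallel transport. Then $\nabla_{\partial_\vartheta}\tilde v=\pm(1-\cos d)\,\ii\tilde v$. In terms of $s=\cos^2(d/2)$, the rough Laplacian of $G_{P,v}=\Gamma(s)\tilde v$ therefore vanishes if
\begin{equation}\label{hypergeometric}
\big(s(1-s)\Gamma'\big)'=\frac{1-s}{s}\,\Gamma\,.
\end{equation}
A series $\sum_{n\geq 0}b_ns^{n+1}$ solves \eqref{hypergeometric} when $(n+1)(n+3)b_{n+1}=(n^2+3n+1)b_n$. Hence a solution is
\[
\Gamma(s)=\frac12\sum_{n\geq0}\frac{\gamma_n}{n+1}\,s^{n+1}\,,\qquad\gamma_n=\prod_{k\geq n}\Big(1-\frac1{(k+1)^2(k+3)}\Big)^{-1}\,.
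\]
The field $G_{P,v}$ vanishes to second order at $-P$, so it is a weak, hence smooth, solution there. At $s=1$ the equation \eqref{hypergeometric} has the double indicial root $0$. Thus $\Gamma=f_1\log(1-s)+f_2$ with $f_1,f_2$ analytic at $1$, and $f_1(1)=-1/2$ because $\gamma_n=1+O(n^{-2})$. We define
\[
Y_a=\big(G_{P_a,\Omega P_a}-G_{P_{-a},\Omega P_{-a}}\big)\circ u_a\,.
\]
This section is symmetric, and $\Delta_{u_a}Y_a=0$ because $u_a$ is conformal. For the first term we have
\[
1-s=\frac{1-\langle u_a,P_a\rangle}2=\frac{e^{-t}\sin^2a}{2(\cosh t+\cos a\cos\theta)}=e^{-2t}\sin^2a\,\big(1+O(e^{-t})\big)\,.
\]
The field $G_{P_{-a},\Omega P_{-a}}$ is smooth near $P_a$, where its value is $\Gamma(\cos^2a)\,\Omega P_a$. This proves \eqref{Y-asymptotics}, with $m(a)=f_2(1)-\log\sin a-\Gamma(\cos^2a)$. Consequently,
\begin{equation}\label{m'}
m'(a)=\sin a\cos a\sum_{n\geq0}(\gamma_n-1)\cos^{2n}a\,.
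\end{equation}
In particular, $m'(\pi/2)=0$. All the $\gamma_n$ are greater than $1$, and
\[
\gamma_1>\frac{16}{15}\cdot\frac{45}{44}\cdot\frac{96}{95}\cdot\frac{175}{174}\cdot\frac{288}{287}>1.11\,,\qquad\gamma_0=\frac32\gamma_1>1.665\,,\qquad\gamma_2=\frac{15}{16}\gamma_1>1.04\,.
\]
It follows that $m'(\pi/4)>\frac12(0.665+0.055+0.01)=0.365>4/11$.

It remains to prove \eqref{Hadamard}. We drop the subscript $a$ and differentiate $\Delta_uY=0$ with respect to $a$:
\[
\Delta_u\nabla_aY+\nabla_\alpha\big(R(Z,u_\alpha)Y\big)+R(Z,u_\alpha)\nabla_\alpha Y=0\,.
\]
Now we multiply by $Y$ and integrate over $\cyl_+$. Since $\nabla_aY=m'K+O(te^{-t})$, Green's formula shows that the first term contributes $-2\pi m'$. Each of the other two contributes $-\int\langle R(Z,u_\alpha)Y,\nabla_\alpha Y\rangle=-\int\langle R(\nabla_\alpha Y,Y)u_\alpha,Z\rangle$.
\end{proof}

For all $r\geq3$ we set $m_r=m$.

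\section{Proof of the general result}\label{Sec-general}

This section is devoted to Theorem~\ref{Th-general}. By its hypothesis and Lemmas~\ref{Lemma-m2} and \ref{Lemma-Y}, there is $a_*\in(0,\pi)$ with $m_r'(a_*)>\Lambda_r(\rho)$. Hence we can fix $v\in(0,1)$ and a compact interval $\mathcal L\subset\R\setminus\{0\}$ of positive length such that
\begin{equation}\label{choice}
\lambda B\,m_r'(a_*)>2\qquad\text{and}\qquad|\lambda H_0'(1)|<v\qquad\text{for all }\lambda\in\mathcal L\,.
\end{equation}
Let $I$ be the closed interval with endpoints $a_*$ and $\pi/2$, and let us fix $0<\delta<\sqrt{1-v^2}$. We take $T$ large, and any integer $N$ such that
\begin{equation}\label{def-N}
\lambda_N=\frac{2\pi N}{TH_0(1)}\in\mathcal L\,.
\end{equation}
All the constants $C$, and the meaning of ``$T$ large'', will depend only on $r$, $\rho$ and the choices of $\chi,a_*,v,\mathcal L,\delta$. We put
\[
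\eps=T^{-1}\quad\text{if }r=2\,,\qquad\eps=T^{-7/4}\quad\text{if }r\geq3\,.
\]
For a function $X$ on $\cyl_T=[-T,T]\times\s^1$, we denote by $|X|_k(t)$ its $C^{k,1/2}$-norm on the part of $\cyl_T$ within distance $1$ of $\{t\}\times\s^1$, and we set $\|X\|_k=\sup_te^{\delta|t|}|X|_k(t)$.

\subsection{Admissible maps}
Let $a\in I$, $\mathbf c=(c_0,\ldots,c_{r-2})\in\R^{r-1}$, and let $\xi:\cyl_T\to\R^3$ be symmetric. We assume that
\begin{equation}\label{admissible}
\|\xi\|_2+|c_0|\leq T^{1/4}\eps\,,\qquad|c_k|\leq T^{-3/4}\quad(1\leq k\leq r-2)\,.
\end{equation}
First, we describe the motion along the equator. We define $S_{r-1},\ldots,S_0$ on $[0,1]$ by
\[
\begin{gathered}
S_{r-1}(x)=\lambda(1-x)\,,\qquad S_k''=\rho S_{k+1}\quad(0\leq k\leq r-2)\,,\\
S_k(0)=c_k\,,\ S_k(1)=0\quad(1\leq k\leq r-2)\,,\qquad S_0(0)=0\,,\ S_0'(0)=c_0\,.
\end{gathered}
\]
Since $H_0(1)\neq0$, there is a unique $\lambda$ for which $a+TS_0(1)=2\pi N$, and we always use this value. Then
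\begin{equation}\label{S-close}
S_k=\lambda_NH_k+O(|\mathbf c|+T^{-1})\quad\text{in }C^4([0,1])\,.
\end{equation}
In particular, $|S_0'|\leq v$ for $T$ large. We set $p_k(t)=T^{1-2k}S_k(t/T)$. These functions satisfy $p_k''=\rho p_{k+1}$ for $k\leq r-2$, and $p_{r-1}''=0$. Moreover, $p_k(T)=0$ for $k\geq1$, and
\begin{equation}\label{p1}
|p_1|_1(t)\leq C\min\{T^{-1},\,\eps(1+t)\}\,.
\end{equation}

Next, let $u=u_{a,T}$ be the radial projection to $\s^2$ of $u_a+\chi(t-T/2)(P_a-u_a)$. This map equals $u_a$ for $t\leq T/2$ and $P_a$ near $t=T$. The difference $u-P_a$ and its derivatives are $O(e^{-t})$, while $\|\tau(u)\|_0$ and $\|\partial_a\tau(u)\|_0$ are exponentially small in $T$. We define
\[
\sigma=\chi p_0\,,\qquad\psi=e^{\sigma\Omega}u\,,\qquad\varphi=\frac{\psi+\Pi\xi}{|\psi+\Pi\xi|}\,,
\]
where $\Pi$ is the orthogonal projection onto $T_\psi\s^2$. A map $\varphi$ of this form will be called \textit{admissible}. It is symmetric and $|\varphi|_2\leq C$. Note that $\psi$ itself is admissible. We keep the notation $K=\Omega\varphi$ and write $K_0=\Omega\psi$. A direct computation gives
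\begin{equation}\label{tau-psi}
\tau(\psi)=e^{\sigma\Omega}\tau(u)+\sigma''K_0+u_3\,\ii\big(2\sigma'e^{\sigma\Omega}u_t+\sigma'^2K_0\big)\,.
\end{equation}
Thus $|\tau(\varphi)|_0\leq C(T^{-1}+e^{-\delta t})$. Moreover, $|\varphi_3|_2\leq Cw$, where
\[
w(t)=e^{-t}+T^{1/4}\eps\,e^{-\delta t}\,.
\]
So we deduce from \eqref{Killing} that
\begin{equation}\label{K-estimates}
|\nabla K|_1+|\Delta_\varphi(\chi K)|_0+|J_\varphi(\chi K)|_0+|J_\varphi(\chi tK)|_0\leq Cw\,.
\end{equation}

Let $\mathcal X_\varphi$ be the space of symmetric $C^{2,1/2}$ sections $\eta$ along $\varphi$ such that
\begin{equation}\label{BC}
\langle\eta,K\rangle=0\,,\qquad\partial_t\langle\eta,e_3\rangle=0\,,\qquad\int_{\s^1}\partial_t\langle\eta,K\rangle\,d\theta=0\qquad\text{at }t=T\,.
\end{equation}

\begin{lemma}\label{Lemma-linear}
Let $T$ be large, $\varphi$ admissible, and $F$ a symmetric $C^{0,1/2}$ section along $\varphi$. Then each of the equations
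\[
\Delta_\varphi(\eta+\beta\chi K)=F\,,\qquad J_\varphi(\eta+\beta\chi tK)=F
\]
has a unique solution $(\eta,\beta)\in\mathcal X_\varphi\times\R$, and $\|\eta\|_2+|\beta|\leq C\|F\|_0$.
\end{lemma}

\begin{proof}
Near $t=T$ a section is determined by $\langle\eta,K\rangle$ and $\langle\eta,e_3\rangle$, and the principal part of both operators is the Laplacian of these two functions. With the first two conditions in \eqref{BC} we thus have an elliptic problem of Dirichlet-Neumann type. Its index on symmetric sections is zero, because it becomes invertible when a large multiple of the identity is subtracted from the operator. Adding one condition and one real unknown does not change the index. Therefore it is enough to prove the estimate.

If it fails, there is a sequence of solutions with $T\to\infty$, $\|\eta\|_2+|\beta|=1$ and $\|F\|_0\to0$. By \eqref{K-estimates} and the interior and boundary Schauder estimates, $\sup e^{\delta|t|}|\eta|+|\beta|$ stays away from zero. Along a subsequence, $\varphi$ converges in $C^2_{\rm loc}$ to some $u_a$, $a\in I$, and $(\eta,\beta)$ converges to a pair as in Lemma~\ref{Lemma-kernel}. Hence $\beta\to0$ and $\eta\to0$ locally. So there are points $(t_*,\theta_*)$, with $t_*\to+\infty$, at which $e^{\delta t_*}|\eta|$ stays away from zero.

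We translate $t_*$ to the origin and pass to a further subsequence, so that $T-t_*\to b\in[0,\infty]$. Up to rotations, $\varphi$ converges to a geodesic $(\cos\omega t,\sin\omega t,0)$ with $|\omega|\leq v$, along which $K$ and $e_3$ are parallel. The two components of $e^{\delta t_*}\eta$ converge to functions $f_1,f_2$ on $\{t\leq b\}$, not both zero, such that
\[
(\partial_t^2+\partial_\theta^2)f_1=0\,,\qquad(\partial_t^2+\partial_\theta^2+\kappa)f_2=0\,,\qquad|f_1|+|f_2|\leq Ce^{-\delta t}\,.
\]
Here $\kappa=0$ for the first equation of the lemma and $\kappa=\omega^2$ for the second. By symmetry, $f_1$ is even and $f_2$ is odd in $\theta$. If $b<\infty$, they satisfy the conditions \eqref{BC} at $t=b$.

Each Fourier coefficient of nonzero order is a combination of $e^{\nu t}$ and $e^{-\nu t}$, with $\nu\geq\sqrt{1-v^2}>\delta$. The bound at $-\infty$ excludes $e^{-\nu t}$. Then $e^{\nu t}$ is excluded by the bound at $+\infty$ or by the boundary condition. The mean of $f_2$ is zero. The mean of $f_1$ is an affine function of $t$ which either decays at $+\infty$ or vanishes at $b$ together with its derivative. Thus $f_1=f_2=0$, a contradiction.
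\end{proof}

\subsection{Reduction to a scalar equation}
We look for a solution of \eqref{system} with $\varphi$ admissible and
\begin{equation}\label{ansatz}
V_k=\chi p_kK+\eta_k\,,\qquad\eta_k\in\mathcal X_\varphi\,.
\end{equation}
Let $\mathcal B$ be the set of all $\mathbf z=(\mathbf c,\xi,\eta_2,\ldots,\eta_{r-1})$, where $\mathbf c,\xi$ are as in \eqref{admissible} and the $\eta_k:\cyl_T\to\R^3$ are symmetric functions with $\|\eta_k\|_2\leq T^{2-2k}$ (there are none if $r=2$). This set is convex, and compact in the $C^2$ topology. Given $(a,\mathbf z)\in I\times\mathcal B$, we construct $\hat{\mathbf z}$ and a real number $\mu$ by three applications of Lemma~\ref{Lemma-linear}.

\vspace{1mm}
\textbf{Step 1} (only for $r\geq3$). For $1\leq k\leq r-2$ we put $q_k=p_k-p_k(0)$ and solve
\[
\Delta_\varphi(\hat\eta_k+\beta_k\chi K)=\rho\big(\chi p_{k+1}K+\eta_{k+1}^\top\big)-\Delta_\varphi(\chi q_kK)\,,
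\]
where $\top$ is the projection onto $T_\varphi\s^2$. We have $|q_k|\leq CT^{-2k}t$ and $|q_k'|_1\leq CT^{-2k}$. Moreover, $(1+t)w\leq Ce^{-\delta t}$, because $T^{1/4}\eps=T^{-3/2}$. As $q_k''=\rho p_{k+1}$, the terms which do not decay cancel, and \eqref{Killing} shows that the right side has norm at most $CT^{-2k}$. Hence, setting $\hat c_k=T^{2k-1}\beta_k$,
\begin{equation}\label{step1}
\|\hat\eta_k\|_2\leq CT^{-2k}\,,\qquad|\hat c_k|\leq CT^{-1}\qquad(1\leq k\leq r-2)\,.
\end{equation}
Let $\hat Q$ be the sum \eqref{def-Q} formed with $\hat V_k=\chi(q_k+\beta_k)K+\hat\eta_k$. Up to errors of size $T^{-2k}e^{-\delta t}$, the sections $\hat V_k$ and $\nabla_\alpha\hat V_k$ are multiples of $K$, of sizes at most $CT^{-2k}(1+t)$ and $CT^{-2k}$ respectively. Since $R(K,K)=0$, we obtain
\begin{equation}\label{Q-estimate}
|\hat Q|_0\leq CT^{2-2r}(1+t)e^{-\delta t}\,.
\end{equation}

\textbf{Step 2.} With $\hat Q=0$ if $r=2$, we solve
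\[
J_\varphi(\hat\eta_{r-1}-\mu\chi tK)=\hat Q-J_\varphi(\chi p_{r-1}K)\,.
\]
Here $p_{r-1}=\lambda T^{3-2r}(1-t/T)$, so \eqref{K-estimates} and \eqref{Q-estimate} give
\begin{equation}\label{step2}
\|\hat\eta_{r-1}\|_2\leq CT^{3-2r}\,.
\end{equation}
Note that $\|\hat\eta_1\|_2\leq C\eps$ for every $r\geq2$.

\vspace{1mm}
\textbf{Step 3.} We solve $J_\psi(\hat\xi+\hat c_0\chi tK_0)=F$ with $\hat\xi\in\mathcal X_\psi$, where
\[
F=J_\psi(\Pi\xi+c_0\chi tK_0)-\Pi\big(\tau(\varphi)-\rho\chi p_1K-\rho\hat\eta_1\big)\,.
\]
We claim that $\|F\|_0\leq C\eps$. By Taylor's formula and \eqref{p1},
\[
\|\Pi\tau(\varphi)-\tau(\psi)-J_\psi\Pi\xi\|_0\leq C\|\xi\|_2^2\leq C\eps\,,\qquad\|\chi p_1(\Pi K-K_0)\|_0\leq CT^{-1}\|\xi\|_2\leq C\eps\,.
\]
Now we write $\sigma=f+h$, where $f=c_0\chi t$. From \eqref{Killing} and \eqref{tau-psi} we get
\[
\tau(\psi)-J_\psi(fK_0)=e^{\sigma\Omega}\tau(u)+h''K_0+u_3\,\ii\big(2h'e^{\sigma\Omega}u_t+\sigma'(\sigma'-2f')K_0-f\tau(\psi)\big)\,.
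\]
By \eqref{p1}, $|h'|_1\leq C\eps(1+t)^2$, and $h''-\rho\chi p_1$ is supported in $[1,2]$ and has size $O(\eps)$. Each of $f,f',\sigma',\tau(\psi)$ is $O(T^{1/4}\eps(1+t)^2)$ in the norm $|\cdot|_0$. Since $|u_3|_0\leq Ce^{-t}$ and $T^{1/2}\eps^2\leq\eps$, we conclude that $\|\tau(\psi)-J_\psi(fK_0)-\rho\chi p_1K_0\|_0\leq C\eps$. The claim follows, and so
\begin{equation}\label{step3}
\|\hat\xi\|_2+|\hat c_0|\leq C\eps\,.
\end{equation}

By \eqref{step1}, \eqref{step2} and \eqref{step3}, $\hat{\mathbf z}=(\hat{\mathbf c},\hat\xi,\hat\eta_2,\ldots,\hat\eta_{r-1})$ belongs to $\mathcal B$ when $T$ is large. For fixed $T$, the map $(a,\mathbf z)\mapsto(\mu,\hat{\mathbf z})$ is continuous in the $C^2$ topology. Indeed, the solutions are bounded in $C^{2,1/2}$, the linear problems involve at most two derivatives of the data, and their solutions are unique.

We say that $(a,\mathbf z)$ is a \textit{partial solution} if $\hat{\mathbf z}=\mathbf z$. In this case $\xi\in\mathcal X_\psi$ and $\beta_k=p_k(0)$. The sections \eqref{ansatz}, with $\eta_1=\hat\eta_1$, then satisfy all the equations \eqref{system} on $\cyl_T$ except the last one, which is replaced by
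\begin{equation}\label{defect}
J_\varphi V_{r-1}-Q=\mu\,J_\varphi(\chi tK)\,.
\end{equation}
So only the scalar equation $\mu=0$ is left. The following is our counterpart of Theorem~\ref{Th-MOR}.

\begin{proposition}\label{Prop-scalar}
As $T\to\infty$, uniformly over all the integers $N$ in \eqref{def-N} and all the partial solutions,
\[
T^{2r-2}\mu=\frac{\lambda_N}2\big(\lambda_NB\,m_r'(a)-2\big)+o(1)\,.
\]
\end{proposition}

\begin{proof}
It suffices to prove the formula along a subsequence of any sequence of partial solutions with $T\to\infty$. So we may assume that $a\to\bar a$ and $\lambda_N\to\bar\lambda$. By \eqref{S-close}, also $\lambda\to\bar\lambda$. Keeping $\sigma$ and $\xi$ fixed, we set
\[
\varphi^b=\frac{e^{\sigma\Omega}u_{b,T}+\xi}{|e^{\sigma\Omega}u_{b,T}+\xi|}\,,\qquad W=\partial_b\varphi^b\big|_{b=a}\,.
\]
Then $\varphi^a=\varphi$, $|W-K|_2\leq Ce^{-\delta t}$, and $W\to Z_{\bar a}$ locally. We claim that
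\begin{equation}\label{JW}
|J_\varphi W|\leq C\eps\,e^{-\delta t}\,.
\end{equation}
Indeed, $J_\varphi W=\nabla_b\tau(\varphi^b)$, and replacing $\xi$ by $0$ changes this quantity by $O(|\xi|_2)$, which is controlled by \eqref{step3}. For $\xi=0$ we differentiate \eqref{tau-psi}. The quantities $\nabla_bK_0$, $u_3$ and $\partial_bu_3$ are $O(e^{-t})$, while $|\sigma'|+|\sigma''|\leq C\eps(1+t)^2$ by \eqref{p1} and \eqref{step3}. This proves \eqref{JW}.

Now we multiply \eqref{defect} by $W$ and apply Green's formula on $[0,T]\times\s^1$. Up to exponentially small errors, the boundary term for $V_{r-1}$ is $2\pi p_{r-1}'=-2\pi\lambda T^{2-2r}$, and that for $\chi tK$ is $2\pi$. Using \eqref{JW}, we obtain
\begin{equation}\label{Green}
(2\pi+o(1))\,T^{2r-2}\mu=-2\pi\bar\lambda+T^{2r-2}\int\langle V_{r-1},J_\varphi W\rangle-T^{2r-2}\int\langle Q,W\rangle+o(1)\,.
\end{equation}
Since $|V_{r-1}|\leq CT^{3-2r}$, the second term on the right is $O(T\eps)$.

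\vspace{1mm}
\textbf{Case $r\geq3$.} Here $T\eps\to0$. Let $1\leq k\leq r-2$. By \eqref{S-close} and \eqref{step1}, a subsequence of $T^{2k}V_k$ converges in $C^2_{\rm loc}$ to a symmetric section
\[
U_k=\chi\big(\bar\lambda H_k'(0)\,t+\text{constant}\big)K+O(e^{-\delta t})
\]
along $u_{\bar a}$. As $T^{2k}V_{k+1}=O(T^{-1})$, we have $\Delta_{u_{\bar a}}U_k=0$. Then Lemma~\ref{Lemma-kernel}(a) and \eqref{Y-asymptotics} imply
\[
U_k=\bar\lambda H_k'(0)\,Y_{\bar a}\,.
\]
Thus all these limits are multiples of the same section. By \eqref{Q-estimate} we can use dominated convergence, and \eqref{def-B}, \eqref{Hadamard} yield
\[
T^{2r-2}\int\langle Q,W\rangle\longrightarrow-\pi\bar\lambda^2B\,m'(\bar a)\,.
\]
Inserting this in \eqref{Green} gives the required formula.

\vspace{1mm}
\textbf{Case $r=2$.} Now $Q=0$ and $T\eps=1$, so \eqref{Green} shows that $\mu=O(T^{-2})$. By \eqref{step2} and \eqref{defect}, a subsequence of $TV_1$ converges in $C^2_{\rm loc}$ to a symmetric section $\bar\lambda\chi K+O(e^{-\delta t})$ in the kernel of $J_{u_{\bar a}}$. By Lemma~\ref{Lemma-kernel}(b), this section is $\bar\lambda Z_{\bar a}$.

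In view of \eqref{step3}, we may also assume that $T\xi\to\bar\xi$ and $T\sigma\to\bar\sigma$ in $C^2_{\rm loc}$, where $|\bar\xi|_2\leq Ce^{-\delta t}$ and $\bar\sigma$ is a quadratic polynomial for $t\geq2$. Let $X_b$ be the tangential part of $\bar\sigma\,\Omega u_b+\bar\xi$ along $u_b$, and let $F_b=J_{u_b}X_b$. Since every $u_b$ is harmonic, $T\tau(\varphi^b)\to F_b$ locally uniformly, together with the derivative in $b$. In particular, $F_{\bar a}=\bar\lambda Z_{\bar a}$, because $\rho(0)=1$. By \eqref{JW} and dominated convergence,
\begin{equation}\label{limit-r=2}
T^2\int\langle V_1,J_\varphi W\rangle\longrightarrow\bar\lambda\int_{\cyl_+}\langle Z_b,\nabla_bF_b\rangle\Big|_{b=\bar a}\,.
\end{equation}
On the other hand, since $J_{u_b}Z_b=0$, Green's formula gives
\[
\int_{\{0\leq t\leq t_1\}}\langle Z_b,F_b\rangle=\int_{\{t=t_1\}}\big(\langle Z_b,\nabla_tX_b\rangle-\langle\nabla_tZ_b,X_b\rangle\big)=2\pi\bar\sigma'(t_1)+O(e^{-\delta t_1})\,,
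\]
and the error term can be differentiated in $b$. The main term does not depend on $b$. So, differentiating at $b=\bar a$ and letting $t_1\to\infty$, we find
\[
\int_{\cyl_+}\langle Z_b,\nabla_bF_b\rangle\Big|_{b=\bar a}=-\bar\lambda\int_{\cyl_+}\langle\nabla_bZ_b,Z_b\rangle\Big|_{b=\bar a}=-\pi\bar\lambda\,m_2'(\bar a)\,.
\]
As $B=-1$, the limit in \eqref{limit-r=2} is $\pi\bar\lambda^2B\,m_2'(\bar a)$, and \eqref{Green} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-general}]
We recall that $m_r'(\pi/2)=0$. By \eqref{choice} and Proposition~\ref{Prop-scalar}, there is a sign $\varsigma=\pm1$ with the following property: for $T$ large, every partial solution has $\varsigma\mu>0$ if $a$ is the left endpoint of $I$, and $\varsigma\mu<0$ if $a$ is the right endpoint. For $(a,\mathbf z)\in I\times\mathcal B$, let $\hat a$ be the point of $I$ nearest to $a+\varsigma\mu$. By Schauder's theorem, the map $(a,\mathbf z)\mapsto(\hat a,\hat{\mathbf z})$ has a fixed point. It is a partial solution, so $a$ cannot be an endpoint of $I$. Therefore $\mu=0$, and we have a $C^{2,1/2}$ solution of \eqref{system} on $\cyl_T$.

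Next, we show that this solution closes up. Near $t=T$ the map $\psi$ takes values in the equator and $\xi=\xi_1K_0+\xi_2e_3$. So the longitude of $\varphi$ is $a+p_0+\arctan\xi_1$, and $\varphi_3=\xi_2(1+\xi_1^2+\xi_2^2)^{-1/2}$. By \eqref{BC}, the choice of $\lambda$ and the conditions $p_k(T)=0$, at $t=T$ the longitude equals $2\pi N$ and
\[
\partial_t\varphi_3=0\,,\qquad\langle V_k,K\rangle=0\,,\qquad\partial_t\langle V_k,e_3\rangle=0\qquad(1\leq k\leq r-1)\,.
\]
Hence the rule $X(2T-t,\theta)=\iota_2X(t,\theta)$ extends $\varphi$ and the $V_k$ across $t=T$ as functions which are $C^1$ and piecewise $C^2$. By the symmetry about $t=0$, this is the $2T$-periodic extension. The system \eqref{system} is invariant under this reflection, because $\rho(2-x)=\rho(x)$, so it holds weakly on the torus. After substituting $\tau(\varphi)=\rho V_1$, it expresses the Euclidean Laplacians of $\varphi$ and the $V_k$ as smooth functions of $t$, of these unknowns and of their first derivatives. By elliptic regularity $\varphi$ is smooth, and by Lemma~\ref{Lemma-EL} it is $r$-harmonic.

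The map $\psi$ equals $e_1$ at $t=\pm T$, so it defines a continuous map of the torus. This map is uniformly close, hence homotopic, to $\varphi$. The rotations $e^{\sigma\Omega}$ fix $e_3$, and so the only preimage of $e_3$ under $\psi$ is $(0,\pi-a)$. Near this point $\psi=u_a$. Thus $\varphi$ has degree one, and it is proper by Theorem~\ref{Th-EW}.

Finally, $|d\varphi|^2=\sigma'^2+O(e^{-\delta t})$, and $|\mathbf c|\leq C/T$ by \eqref{step1} and \eqref{step3}. So \eqref{S-close} gives
\[
E(\varphi)=2\pi T\lambda_N^2\int_0^1H_0'^2\,dx+O(1)\,.
\]
Since $0\notin\mathcal L$, the main term increases by at least a fixed positive amount when $|N|$ increases by $1$. Hence there is $N_0$, independent of $T$, such that two solutions whose integers $N$ differ by at least $N_0$ have different energies. The number of integers which satisfy \eqref{def-N} grows linearly with $T$, and this concludes the proof.
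\end{proof}

\section{Proof of the results on flat and rotationally symmetric tori}

\begin{proof}[Proof of Theorem~\ref{Th-biharmonic}]
This is Theorem~\ref{Th-general} with $r=2$, $\rho=1$ and $L=2T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-r>=6}]
We compute $\Lambda_r(1)$ for $r\geq3$. Starting from the sine series of $1-x$, we find
\[
H_{r-1-j}(x)=(-1)^j\sum_{n\geq1}\frac{2\sin(n\pi x)}{(n\pi)^{2j+1}}\qquad(1\leq j\leq r-2)\,.
\]
Therefore, in terms of the Riemann zeta function,
\[
|H_{r-1-j}'(0)|=\frac{2\zeta(2j)}{\pi^{2j}}\,,\qquad|H_0'(1)|=\Big|\int_0^1H_1\,dx\Big|=\frac{4(1-2^{2-2r})\zeta(2r-2)}{\pi^{2r-2}}\,.
\]
Euler's identity $\sum_{j=1}^{n-1}\zeta(2j)\zeta(2n-2j)=(n+\frac12)\zeta(2n)$, with $n=r-1$, gives
\[
|B|=\frac{2(2r-1)\zeta(2r-2)}{\pi^{2r-2}}\,.
\]
It follows that
\begin{equation}\label{Lambda-flat}
\Lambda_r(1)=\frac{4\,(1-2^{2-2r})}{2r-1}\,.
\end{equation}
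This is less than $4/11$ when $r\geq6$, and so Theorem~\ref{Th-general} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor-all}]
Let $d\geq1$. The torus $\T_L$ is a $d$-fold Riemannian cover of $\R^2/(L\Z\times\frac{2\pi}d\Z)$, which is homothetic to $\T_{dL}$. Homotheties and Riemannian coverings preserve both harmonicity and $r$-harmonicity. So a proper $r$-harmonic map of degree one on $\T_{dL}$ yields one of degree $d$ on $\T_L$. Composing with a reflection of $\s^2$, we get the degree $-d$. For the degree zero we take
\[
(t,\theta)\mapsto r^{-1/2}\big(\cos\theta,\,\sin\theta,\,\sqrt{r-1}\big)\,,
\]
which is proper $r$-harmonic because so is the circle of radius $1/\sqrt r$ in $\s^2$ (see \cite{MOR}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th-all-r}]
We may assume $r\geq3$, and we must find $\rho$ with $\Lambda_r(\rho)\leq4/11$. For $1\leq k\leq r-2$,
\[
|H_k(x)|=\int_0^1\min(x,y)\big(1-\max(x,y)\big)\rho\,|H_{k+1}|\,dy\,,\qquad|H_k'(0)|=\int_0^1(1-y)\rho\,|H_{k+1}|\,dy\,,
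\]
and $|H_0'(1)|=\int_0^1\rho|H_1|\,dy$. These formulas define $\Lambda_r(\rho)$ for every continuous $\rho\geq0$ which is not identically zero, and show that it is continuous in the uniform norm.

Let $f\geq0$ be a smooth even function with support in $(-1,1)$ and $f(0)=1$. We consider $\rho_\nu(x)=f(x/\nu)$ and let $\nu\to0^+$. By induction on $j=0,\ldots,r-2$, the functions $\nu^{-2j}|H_{r-1-j}(\nu x)|$ converge uniformly on $[0,1]$ to $h_j(x)$, where
\[
h_0=1\,,\qquad h_j(x)=\int_0^1\min(x,y)f(y)h_{j-1}(y)\,dy\,.
\]
The $h_j$ are positive on $(0,1]$. Hence $\nu^{1-2j}|H_{r-1-j}'(0)|$, for $1\leq j\leq r-2$, and $\nu^{3-2r}|H_0'(1)|$ have finite positive limits. The same is then true of $\nu^{4-2r}|B|$, and so $\Lambda_r(\rho_\nu)=O(\nu)$. We fix $\nu<1$ with $\Lambda_r(\rho_\nu)<4/11$. For $\nu'>0$ small, the even $2$-periodic extension of $(1-\nu')\rho_\nu+\nu'$ satisfies all the hypotheses of Theorem~\ref{Th-general}.
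\end{proof}

\section{Further studies}

{\rm(i)} For $r=3,4,5$, formula \eqref{Lambda-flat} gives $3/4$, $9/16$ and $85/192$, whereas a numerical evaluation of \eqref{m'} indicates that $\max m'$ is about $0.385$. So on a flat torus the limiting scalar equation appears to require a speed greater than $1$. Then the first Fourier mode normal to the equator oscillates instead of decaying, and the proof of Lemma~\ref{Lemma-linear} breaks down. These three cases call for an analysis of the resulting resonances.

\vspace{2mm}
{\rm(ii)} Our construction needs a long torus with a reflection symmetry. It leaves open whether \textit{every} flat torus, and in particular the square one, admits a biharmonic map of degree one into $\s^2$.

\vspace{2mm}
{\rm(iii)} The original functional of Eells and Sampson, $\frac12\int_M|(d^*+d)^r\varphi|^2\,dV$, agrees with $E_r$ when $r=2,3$. So Theorem~\ref{Th-biharmonic} and the case $r=3$ of Theorem~\ref{Th-all-r} apply to it. For $r\geq4$, it is shown in \cite{MOR} that a map into a space form is critical for one functional if and only if it is critical for the other, provided that $\tau,\ldots,\overline\Delta^{r-4}\tau$ are orthogonal to the image of $d\varphi$. We cannot use this criterion, since $d\varphi$ is surjective near $t=0$, and we do not know whether the Eells-Sampson functionals of order $r\geq4$ have critical points of degree one.

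\end{document}
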